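# Classical solutions in mean field type control with congestion, without smallness assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the forward-backward system of finite horizon mean field type control. For the congestion Hamiltonian $-|p|^\beta(1+\rho*m)^{-\alpha}$, Achdou and Laurière found classical solutions when $1<\beta\le2$ and the kernel $\rho$ is smooth and small. They asked whether smallness is needed. We prove existence for every $\beta>1$, every $\alpha$ and every nonnegative Hölder kernel. The result holds for a general class of non-separable Hamiltonians, and all solutions obey a gradient bound independent of the horizon and of the initial density. We also obtain global classical solutions for local congestion. For $\beta=2$, this holds in every dimension and for every nondecreasing coupling.

## 1. Introduction

Mean field games, introduced by J-M. Lasry and P-L. Lions [15], describe Nash equilibria among many identical agents. If the agents instead share one feedback law, chosen to minimize their average cost, one obtains mean field type control, see [4]. Both theories couple a Fokker-Planck equation with a Hamilton-Jacobi-Bellman (HJB) equation. In the second, the HJB equation has an additional term involving the derivative of the Hamiltonian with respect to the density. When motion is more costly in crowded regions, this term grows in $\nabla u$ as fast as the Hamiltonian itself. If it is nonlocal, the maximum principle does not control it.

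Y. Achdou and M. Laurière [1] proved the existence of classical solutions for Hamiltonians that are Lipschitz in $p$. They also treated
$$H[m](x,p)=-\frac{|p|^\beta}{(1+(\rho*m)(x))^\alpha},\tag{1.1}$$
with $\rho\ge0$ smooth and $\alpha>0$, under the conditions
$$1<\beta\le2,\qquad \|\rho\|_{L^1}<\frac{\beta-1}{\alpha\|m_0\|_\infty}.\tag{1.2}$$
Remark 4 of [1] asks whether the second condition is necessary. We know of no later work that removes either condition.

For the local model
$$H(p,m)=-\frac{|p|^\beta}{(c+m)^\alpha}+F(m),\tag{1.3}$$
uniqueness is discussed in [1], and weak solutions are constructed in [2] when $c=0$. For the related games with congestion, there are weak solutions on any horizon [3], and classical solutions for short horizons [13] or in the stationary case [11]. When $\alpha=0$, (1.3) leads to a standard mean field game. The Hopf-Cole transform then gives smoothness for $\beta=2$ [7]. For $F=m^k$, $d\ge3$ and $\frac{d+2}{d+1}<\beta<2$, the best range reported in the survey [10] is that of Cirant and Goffi [9], who allow more general Hamiltonians $H(x,p)$:
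$$k<\frac{\beta' d}{(d-2)(d+2-\beta')},\qquad \beta'=\frac{\beta}{\beta-1}.\tag{1.4}$$

In the present paper, we remove both conditions in (1.2), for a general class of nonlocal Hamiltonians (Theorem 1 and Corollary 1). We then turn to (1.3) with $c>0$ (Theorem 2). For $\beta=2$, we obtain smooth solutions for all $\alpha\ge0$ whenever $mF(m)$ is convex, with no growth condition. For $\beta<2$, $\alpha\le1$ and $F=m^k$, we obtain classical solutions if $k(d-\beta')<\beta'$. This allows every $k$ when $d\le\beta'$, and it improves (1.4) even for $\alpha=0$. The local model with $\beta>2$ remains open.

### 1.1. Model and assumptions

Let $\mathbb T^d$ be the unit torus, $Q=(0,T)\times\mathbb T^d$ and $\nu>0$. Let $\mathcal P$ be the set of continuous probability densities on $\mathbb T^d$, with the uniform distance. As in [1], $H$ is concave in $p$, and the system is
$$\partial_tu+\nu\Delta u+H[m(t)](x,\nabla u)+G[m(t),\nabla u(t)](x)=0,\tag{1.5}$$
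$$\partial_tm-\nu\Delta m+\operatorname{div}\big(m\,\partial_pH[m(t)](x,\nabla u)\big)=0,\tag{1.6}$$
$$m(0)=m_0,\qquad u(T)=U[m(T)],\tag{1.7}$$
where
$$G[m,q](y)=\int_{\mathbb T^d}m(x)\,\partial_mH[m](x,q(x))(y)\,dx .$$

We assume that there are constants $\beta>1$, $s\ge\max(2,\beta)$, $\gamma\in(0,1)$ and $C_0\ge1$ such that the following holds for all $m,m'\in\mathcal P$, $x\in\mathbb T^d$ and $p,p'\in\mathbb R^d$.

**(A1)** $H[m](x,p)\le C_0-|p|^\beta/C_0$ and $\|H[m](\cdot,p)\|_{C^\gamma}\le C_0(1+|p|^\beta)$.

**(A2)** $H$ is $C^1$ in $p$ and, whenever $\Lambda\ge\max(1,|p|,|p'|)$,
$$H[m](x,p')-H[m](x,p)-\partial_pH[m](x,p)\cdot(p'-p)\le-C_0^{-1}\Lambda^{\beta-s}|p'-p|^s .$$

**(A3)** There is a function $\partial_mH$ with $\|\partial_mH[m](x,p)(\cdot)\|_{C^\gamma}\le C_0(1+|p|^\beta)$ and
$$(H[m']-H[m])(x,p)=\int_0^1\!\!\int_{\mathbb T^d}\partial_mH[m+\lambda(m'-m)](x,p)(y)\,(m'-m)(y)\,dy\,d\lambda .$$

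**(A4)** For $p$ in bounded sets, $\partial_pH$ and $\partial_mH$ are Lipschitz in $m$ and $\gamma$-Hölder in $(x,p)$, uniformly in the other variables.

**(A5)** $m_0\in\mathcal P\cap C^{1+\gamma}$, the map $U:\mathcal P\to C(\mathbb T^d)$ is continuous, and $\|U[m]\|_{C^{2+\gamma}}\le C_0$.

No monotonicity or convexity in $m$ is assumed.

**Example.** Let $\beta>1$, $\alpha\in\mathbb R$ and $F\in C^2(\mathbb T^d\times\mathbb R)$. Let $\rho,\rho_2\in C^\gamma(\mathbb T^d)$, with $\rho\ge0$ and $\gamma\le\beta-1$. Then
$$H[m](x,p)=-\frac{|p|^\beta}{(1+(\rho*m)(x))^\alpha}+F\big(x,(\rho_2*m)(x)\big)\tag{1.8}$$
satisfies (A1)-(A4). Indeed, $\rho*m\ge0$, both convolutions are bounded in $C^\gamma$ uniformly on $\mathcal P$, and
$$\partial_mH[m](x,p)(y)=\frac{\alpha|p|^\beta\rho(x-y)}{(1+(\rho*m)(x))^{\alpha+1}}+\partial_2F\big(x,(\rho_2*m)(x)\big)\rho_2(x-y).$$
Assumption (A2) holds with $s=\max(2,\beta)$, by the classical inequality
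$$|p'|^\beta-|p|^\beta-\beta|p|^{\beta-2}p\cdot(p'-p)\ge c_\beta(|p|+|p'|)^{\beta-2}|p'-p|^2 .$$

## 2. Existence results

### 2.1. Notations and standard facts

For non-integer $a>0$, let $X^a$ be the parabolic Hölder space $C^{a/2,a}(\bar Q)$. As in [1], a *classical solution* is a pair $(u,m)\in X^{2+\theta}\times X^{1+\theta}$, for some $\theta\in(0,1)$, with $m(t)\in\mathcal P$. The Fokker-Planck equation is understood in the weak sense.

We write $P_\sigma=e^{\sigma\Delta}$. For $0\le a\le a'$ and $\sigma\le1$,
$$\|P_\sigma\phi\|_{C^{a'}(\mathbb R^d)}\le C\sigma^{-(a'-a)/2}\|\phi\|_{C^a(\mathbb R^d)}.\tag{2.1}$$
We use the following facts from [14, 16], and their backward versions. Here $\theta\in(0,1)$, and the constants may depend on $d,\nu,T,\theta$.

**(P1)** If $\partial_tw-\nu\Delta w=\phi$, then
$$\|w\|_{X^{1+\theta}}\le C(\|\phi\|_\infty+\|w(0)\|_{C^2}),\qquad \|w\|_{X^{2+\theta}}\le C(\|\phi\|_{X^\theta}+\|w(0)\|_{C^{2+\theta}}).$$
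The analogous estimates hold at higher orders.

**(P2)** If $b\in L^\infty(Q)$ and $m_0\in\mathcal P\cap C^1$, then $\partial_tm-\nu\Delta m+\operatorname{div}(mb)=0$ has a unique weak solution with $m(0)=m_0$. It satisfies $m(t)\in\mathcal P$, and it is positive if $m_0$ is. Its norm in $X^\theta$ is bounded in terms of $\|b\|_\infty$ and $\|m_0\|_{C^1}$. If $b\in X^\theta$ and $m_0\in C^{1+\theta}$, then $m\in X^{1+\theta}$.

**(P3)** Let $K$ be Hölder in $(t,x)$ and Lipschitz in $p$, uniformly for bounded $p$. Then $\partial_tw-\nu\Delta w=K(t,x,\nabla w)$, with datum in $C^{2+\theta}$, has a unique local classical solution. It can be continued as long as $\|w(t)\|_{C^1}$ stays bounded.

**(P4)** If $w\in C^{1,2}(\bar Q)$ and $|\partial_tw-\nu\Delta w|\le C_1(1+|\nabla w|^2)$, then $\|\nabla w\|_\infty$ is bounded in terms of $C_1$, $\|w\|_\infty$ and $\|w(0)\|_{C^2}$, see [14, Chapter V].

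### 2.2. Nonlocal Hamiltonians with any power growth

We assume (A1)-(A5) and $0<\nu\le\bar\nu$.

#### 2.2.1. A priori estimates

Here $C$ depends only on $d,\beta,s,\gamma,C_0$ and $\bar\nu$.

We first show that a source of size $N$ in the HJB equation gives an upper bound on $\nu\Delta u$ that is *sublinear* in $N$. A conservation law then bounds $N$ by $\nu\Delta u$. The device in Step 1 is a PDE form of the usual proof of semiconcavity by shifting optimal trajectories, see [6]. Related regularity results for continuous coefficients are in [8], but we need the precise dependence on $N$.

**Proposition 1.** *Let $\mu\in C([0,T];\mathcal P)$ and $g\in C(\bar Q)$, with $\sup_t\|g(t)\|_{C^\gamma}\le N$ for some $N\ge1$. Let $u\in C^{1,2}(\bar Q)$ solve*
$$\partial_tu+\nu\Delta u+H[\mu(t)](x,\nabla u)+g=0,\qquad\|u(T)\|_{C^{2+\gamma}}\le C_0 .\tag{2.2}$$
*Then, with $\delta=\gamma^2/(4s\beta')$,*
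$$\|\nabla u\|_\infty^\beta\le CN\qquad\text{and}\qquad\nu\Delta u\le CN^{1-\delta}.$$

*Proof.* Set $K(t,x,p)=H[\mu(t)](x,p)+g(t,x)$, $\kappa=\gamma/s$ and
$$\Lambda=\max\big(\|\nabla u\|_\infty,\ N^{1/\beta},\ \bar\nu^{1/(\beta-1)}\big).$$
For $|p|\le\Lambda$ we have
$$\|K(t,\cdot,p)\|_{C^\gamma}\le C\Lambda^\beta,\qquad|\partial_pK(t,x,p)|\le C\Lambda^{\beta-1}.\tag{2.3}$$
The second bound holds because $K$ is concave in $p$ and $|K|\le C\Lambda^\beta$ for $|p|\le2\Lambda$.

**Step 1: fractional semiconcavity.** We claim that, for $0<|h|\le1$,
$$u(t_0,x+h)+u(t_0,x-h)-2u(t_0,x)\le C\Lambda|h|^{1+\kappa}.\tag{2.4}$$
Put $\eta=|h|^{\gamma-\kappa}$, $\tau=|h|/(\eta\Lambda^{\beta-1})$ and $t_1=\min(t_0+\tau,T)$. For $t\in[t_0,t_1]$, define
$$h_t=\Big(1-\frac{t-t_0}\tau\Big)h,\qquad w(t,x)=u(t,x+h_t)+u(t,x-h_t)-2u(t,x).$$
Write $p=\nabla u(t,x)$, $p_\pm=\nabla u(t,x\pm h_t)$ and $b=\partial_pK(t,x,p)$. By (2.3) and (A2),
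$$\begin{aligned}
-\partial_tw-\nu\Delta w-b\cdot\nabla w
&=\sum_\pm\Big(K(t,x\pm h_t,p_\pm)-K(t,x,p)-b\cdot(p_\pm-p)\Big)+\frac h\tau\cdot(p_+-p_-)\\
&\le\Lambda^\beta\sum_\pm\Big(C|h|^\gamma-\frac1{C_0}\frac{|p_\pm-p|^s}{\Lambda^s}+\eta\frac{|p_\pm-p|}\Lambda\Big).
\end{aligned}$$
Since $\eta^{s/(s-1)}=|h|^\gamma$, Young's inequality bounds the right side by $C\Lambda^\beta|h|^\gamma$.

If $t_1=t_0+\tau$, then $w(t_1)=0$. Otherwise $t_1=T$ and $w(t_1)\le C|h|^2$. The maximum principle gives
$$w(t_0)\le C|h|^2+C\tau\Lambda^\beta|h|^\gamma\le C\Lambda|h|^{1+\kappa},$$
which is (2.4).

**Step 2: the gradient bound.** For a unit vector $e$, let $D(\ell)=(u(t,x+\ell e)-u(t,x))/\ell$. By (2.4), $D(\ell)\le D(\ell/2)+C\Lambda\ell^\kappa$ for $\ell\le1$. Summing over dyadic scales gives $D(\ell)\le\nabla u(t,x)\cdot e+C\Lambda\ell^\kappa$. Take $e$ opposite to $\nabla u(t,x)$ and fix $\ell$ small. We obtain
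$$\|\nabla u\|_\infty\le\tfrac14\Lambda+C\sup_t\operatorname{osc}u(t).\tag{2.5}$$

To bound the oscillation, let $\tau>0$. Since $|K(t,x,0)|\le CN$, the maximum principle gives, for $t\le t'$,
$$\min u(t')-CN(t'-t)\le u(t,x)\le\max u(t')+CN(t'-t).\tag{2.6}$$
Hence $\operatorname{osc}u(t)\le C(1+N\tau)$ if $t+\tau>T$.

Suppose now that $t+\tau\le T$. By (A1), $K(t,x,p)\le\xi\cdot p+C(N+|\xi|^{\beta'})$ for all $p,\xi\in\mathbb R^d$. Comparison with the linear equation with constant drift $\xi$ yields
$$u(t,x)\le\big(P_{\nu\tau}u(t+\tau)\big)(x+\tau\xi)+C\tau(N+|\xi|^{\beta'}).$$
Choose $|\xi|\le\sqrt d/\tau$ such that $x+\tau\xi$ minimizes $u(t+\tau)$. Using (2.6) and $P_{\nu\tau}\phi\le\phi+\sqrt{2d\nu\tau}\,\|\nabla\phi\|_\infty$, we find in both cases
$$\operatorname{osc}u(t)\le C\big(1+N\tau+\tau^{1-\beta'}+\Lambda\sqrt\tau\big).$$
Take $\tau=\varepsilon N^{-1/\beta'}$, with $\varepsilon$ a small constant. Then (2.5) gives $\|\nabla u\|_\infty\le\frac12\Lambda+CN^{1/\beta}$. By the definition of $\Lambda$,
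$$\Lambda\le CN^{1/\beta}.\tag{2.7}$$

**Step 3: the bound on $\nu\Delta u$.** Let $r=\nu\Lambda^{1-\beta}\le1$, and set
$$v(\sigma,y)=\frac{u(T-r^2\sigma/\nu,\,ry)}{r\Lambda},\qquad y\in\mathbb R^d.$$
Then $|\nabla v|\le1$, $\|\nabla v(0)\|_{C^{1+\gamma}}\le C$, and
$$\partial_\sigma v-\Delta v=\phi:=\Lambda^{-\beta}K(T-r^2\sigma/\nu,\,ry,\,\Lambda\nabla v).$$
With $\sigma_0=\max(\sigma-1,0)$, Duhamel's formula reads
$$\nabla v(\sigma)=P_{\sigma-\sigma_0}\nabla v(\sigma_0)+\int_0^{\sigma-\sigma_0}\nabla P_{z}\,\phi(\sigma-z)\,dz .$$
The first term is bounded in $C^{1+\gamma}$, because either $\sigma_0=0$ or $\sigma-\sigma_0=1$.

Since $|\phi|\le C$ and $z^{-(1+\gamma)/2}$ is integrable on $(0,1)$, (2.1) gives $\|\nabla v(\sigma)\|_{C^\gamma}\le C$ for all $\sigma$. By (2.3), $\|\phi(\sigma)\|_{C^\gamma}\le C$. A second use of (2.1), with the integrable factor $z^{-1+\gamma/4}$, gives $\|\nabla v(\sigma)\|_{C^{1+\gamma/2}}\le C$.

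Taylor's formula and (2.4) now show that, for $|e|=1$ and $\ell\le1$,
$$\ell^2\partial_{ee}v(\sigma,y)-C\ell^{2+\gamma/2}\le v(\sigma,y+\ell e)+v(\sigma,y-\ell e)-2v(\sigma,y)\le Cr^\kappa\ell .$$
The choice $\ell=r^{\kappa/2}$ gives $\Delta v\le Cr^{\kappa\gamma/4}$. Therefore
$$\nu\Delta u=\Lambda^\beta\Delta v\le C\Lambda^{\beta-(\beta-1)\kappa\gamma/4}=C\Lambda^{\beta(1-\delta)},$$
and (2.7) concludes the proof. ∎

The next lemma expresses the Hamiltonian structure of the system, which was used for mean field games in [7]. We cannot differentiate $\nabla u$ in time, so we use concavity instead.

**Lemma 1.** *Let $\Psi(m,u)=\int_{\mathbb T^d}m\,\big(\nu\Delta u+H[m](x,\nabla u)\big)\,dx$. For a classical solution of (1.5)-(1.6), the function $\mathcal E(t)=\Psi(m(t),u(t))$ is constant.*

*Proof.* Write $(m,u)$ and $(m',u')$ for the values at times $t$ and $t+\tau$, where $\tau$ has either sign. Concavity in $p$ and (1.6) give
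$$\Psi(m,u')-\Psi(m,u)\le\langle\partial_tm(t),u'-u\rangle .$$
The derivative of $\Psi(\cdot,u')$ at $\mu$ is $\nu\Delta u'+H[\mu](\cdot,\nabla u')+G[\mu,\nabla u']$. It is Lipschitz in $\mu$ by (A3)-(A4), and it equals $-\partial_tu(t+\tau)$ at $\mu=m'$. Since $\|m'-m\|_\infty^2=O(|\tau|^{1+\theta})$,
$$\Psi(m',u')-\Psi(m,u')=-\int_{\mathbb T^d}\partial_tu(t+\tau)\,(m'-m)\,dx+O(|\tau|^{1+\theta}).$$
Adding the two relations gives $\mathcal E(t+\tau)-\mathcal E(t)\le\frac d{dt}R_\tau(t)+O(|\tau|^{1+\theta})$, where
$$R_\tau(t)=\int_t^{t+\tau}\!\!\int_{\mathbb T^d}\big(m(t)-m(\sigma)\big)\,\partial_tu(\sigma)\,dx\,d\sigma=O(|\tau|^{3/2}).$$
Multiply by a nonnegative $\zeta\in C_c^\infty(0,T)$, integrate, and divide by $|\tau|$. Letting $\tau\to0^\pm$ gives $\mp\int_0^T\mathcal E\zeta'\,dt\le0$. Thus the continuous function $\mathcal E$ is constant. ∎

**Proposition 2.** *Every classical solution of (1.5)-(1.7) satisfies $\|\nabla u\|_\infty\le C$.*

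*Proof.* Let $N=C_0\big(1+\sup_t\int m|\nabla u|^\beta dx\big)$, which is finite. By (A3), $\|G[m(t),\nabla u(t)]\|_{C^\gamma}\le N$, so Proposition 1 applies. By (A1) and (A5), $|\mathcal E(T)|\le C$. Lemma 1 then gives, at every time,
$$\frac1{C_0}\int m|\nabla u|^\beta dx\le C_0-\int m\,H[m](x,\nabla u)\,dx=C_0-\mathcal E(T)+\nu\int m\,\Delta u\,dx\le CN^{1-\delta}.$$
Hence $N\le CN^{1-\delta}$, so $N\le C$. The first bound in Proposition 1 concludes the proof. ∎

#### 2.2.2. The existence theorem

**Theorem 1.** *Assume (A1)-(A5). For all $T>0$ and $\nu>0$, the system (1.5)-(1.7) has a solution such that $(u,m)\in X^{2+\theta}\times X^{1+\theta}$ for every $\theta\in(0,\gamma)$. Moreover, if $\nu\le\bar\nu$, every classical solution satisfies*
$$\|\nabla u\|_{L^\infty(Q)}\le C(d,\beta,s,\gamma,C_0,\bar\nu).$$
*This bound is independent of $T$, $m_0$ and $\nu$.*

*Proof.* The bound is Proposition 2. For existence, we use Schaefer's theorem in the following form. Let $\mathcal K$ be a closed convex subset of a Banach space, and $z_0\in\mathcal K$. Let $\chi:\mathcal K\to\mathcal K$ be continuous and map bounded sets to relatively compact sets. If the solutions of $z=\lambda\chi(z)+(1-\lambda)z_0$, $\lambda\in[0,1]$, form a bounded set, then $\chi$ has a fixed point.

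**Step A: the map.** Let
$$\mathcal K=\{(\mu,g)\in X^\gamma\times X^{\gamma/2}:\ \mu(t)\in\mathcal P\text{ for all }t\},\qquad z_0=(1,0).$$
Given $(\mu,g)\in\mathcal K$, let $u$ solve (2.2) with $u(T)=U[\mu(T)]$. It exists on $[0,T]$ by (P3), (2.6) and Proposition 1, used with $\gamma/2$ in place of $\gamma$. Let $m$ be given by (P2) with $b=\partial_pH[\mu](x,\nabla u)$. Define $\chi(\mu,g)=(m,\hat g)$, where
$$\hat g(t,y)=\int_{\mathbb T^d}m(t,x)\,\partial_mH[\mu(t)](x,\nabla u(t,x))(y)\,dx .$$
From (P1), (P2) and the assumptions, we have two implications.

(a) Bounds on $\|g\|_\infty$ and $\|\nabla u\|_\infty$ give bounds on $\nabla u$ and $m$ in $X^\theta$, for every $\theta<1$.

(b) Together with a bound on $\|\mu\|_{X^\gamma}$, they give bounds on $b$, $\hat g$ and $H[\mu](x,\nabla u)$ in $X^\theta$, for every $\theta<\gamma$.

By Proposition 1, (a) and (b), $\chi$ maps bounded sets to relatively compact sets. On bounded sets, $u$ is also bounded in $X^{2+\gamma/2}$. Continuity of $\chi$ follows from this compactness and from uniqueness for each of the two equations.

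**Step B: the bound along the homotopy.** Suppose that $\mu=\lambda m+1-\lambda$ and $g=\lambda\hat g$. Set
$$H_\lambda[m]=H[\lambda m+1-\lambda],\qquad U_\lambda[m]=U[\lambda m+1-\lambda].$$
These maps satisfy (A1)-(A5) with the same constants, and $\partial_mH_\lambda[m]=\lambda\,\partial_mH[\mu]$. Thus $g$ is exactly the nonlocal term associated with $H_\lambda$. By (b), (P1) and (P2), $(u,m)\in X^{2+\theta}\times X^{1+\theta}$ for all $\theta<\gamma$. So $(u,m)$ is a classical solution for the data $H_\lambda,U_\lambda$.

Proposition 2 bounds $\|\nabla u\|_\infty$, and hence $\|g\|_\infty$, uniformly in $\lambda$. Then (a) bounds $\mu$ in $X^\gamma$, and (b) bounds $g$ in $X^{\gamma/2}$. Schaefer's theorem gives a fixed point, which is the required solution. ∎

**Corollary 1.** *Let $m_0\in\mathcal P$ and the terminal datum $u_T$ be smooth. For every $\beta>1$, every $\alpha\in\mathbb R$ and every nonnegative Hölder continuous $\rho$, the system (1.5)-(1.7) with the Hamiltonian (1.1) has a classical solution. If $\rho$ is smooth, any exponent $\theta<\min(1,\beta-1)$ can be achieved. The same holds for (1.8) when $\rho_2$ is as regular as $\rho$.*

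*Proof.* Apply Theorem 1 to the example in §1.1, decreasing $\gamma$ if necessary so that $\gamma\le\beta-1$. ∎

### 2.3. Local congestion

We now consider (1.3) with $c>0$ and $\alpha\ge0$. Set
$$\psi(m)=\frac m{(c+m)^\alpha},\qquad f(m)=\big(mF(m)\big)'.$$
The system of mean field type control becomes
$$\begin{cases}
\partial_tu+\nu\Delta u-\psi'(m)|\nabla u|^\beta+f(m)=0,\\
\partial_tm-\nu\Delta m-\beta\operatorname{div}\big(\psi(m)|\nabla u|^{\beta-2}\nabla u\big)=0,\\
m(0)=m_0,\qquad u(T)=u_T .
\end{cases}\tag{2.8}$$
We assume that $u_T$ and $m_0\in\mathcal P$ are smooth and that $\underline m_0:=\min m_0>0$. We write $\bar m_0=\max m_0$. Note that $\psi'$ is bounded on $[0,\infty)$. Constants may now depend on all the data.

#### 2.3.1. A priori estimates for $\beta=2$

Let $S$ be a primitive of $\nu/\psi$. Since $\psi(m)\le c^{-\alpha}m$, it is an increasing bijection from $(0,\infty)$ onto $\mathbb R$. We use the unknown $w=u+S(m)$. This is the time reversal of macroscopic fluctuation theory [5], and for $\alpha=0$ it amounts to the Hopf-Cole transform used in [7]. The key observation is that $\max w-\max u$ is nonincreasing in time.

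**Proposition 3.** *Let $\beta=2$, and let $f$ be continuous and nondecreasing on $(0,\infty)$. Put $\Omega=\operatorname{osc}u_T+T\big(f(\bar m_0)-f(\underline m_0)\big)$. Every classical solution of (2.8) with $m>0$ satisfies*
$$S(\underline m_0)-\Omega\le S(m)\le S(\bar m_0)+\Omega .\tag{2.9}$$

*Proof.* Since $\operatorname{div}(\psi(m)\nabla u)$ is Hölder continuous, (P1) gives $m\in C^{1,2}(\bar Q)$. Let $z=S(m)$. Then $\nu\nabla m=\psi\nabla z$ and $\partial_tm=\operatorname{div}(\psi\nabla(z+2u))$, so
$$\partial_tz=\nu\Delta(z+2u)+\psi'(m)\nabla z\cdot\nabla(z+2u).$$
Adding $\partial_tu=-\nu\Delta u+\psi'(m)|\nabla u|^2-f(m)$, we obtain
$$\partial_tw=\nu\Delta w+\psi'(m)|\nabla w|^2-f(m).\tag{2.10}$$

Let $W(t)=\max w(t)$ and $M(t)=\max u(t)$, attained at $x_t$ and $y_t$ respectively. Then
$$S(m(t,y_t))=w(t,y_t)-M(t)\le W(t)-M(t)\le W(t)-u(t,x_t)=S(m(t,x_t)).\tag{2.11}$$
The functions $W$ and $M$ are Lipschitz. At almost every $t$,
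$$W'(t)=\partial_tw(t,x_t)\le-f(m(t,x_t)),\qquad M'(t)=\partial_tu(t,y_t)\ge-f(m(t,y_t)).$$
By (2.11), $m(t,y_t)\le m(t,x_t)$, so $(W-M)'\le0$. Using (2.11) at $t=0$, we get $W-M\le S(\bar m_0)$ on $[0,T]$.

By (2.11) again, $m(t,y_t)\le\bar m_0$. Thus $M'\ge-f(\bar m_0)$, and
$$\max u(t)\le\max u_T+(T-t)f(\bar m_0).$$
The same argument at minimum points, with all inequalities reversed, gives
$$\min w(t)-\min u(t)\ge S(\underline m_0),\qquad\min u(t)\ge\min u_T+(T-t)f(\underline m_0).$$
Hence $\operatorname{osc}u(t)\le\Omega$. Since $\min w-\max u\le S(m)\le\max w-\min u$, (2.9) follows. ∎

#### 2.3.2. A priori estimates for $1<\beta<2$

Here $0\le\alpha\le1$, so $\psi$ is increasing and concave, and $m\psi'\le\psi$. The function $e(m,p)=\psi(m)|p|^\beta$ is concave in $m$ and convex in $p$. Adding the four tangent inequalities at $(m,p)$ and $(\tilde m,\tilde p)$ gives
$$\big(e_m(\tilde m,\tilde p)-e_m(m,p)\big)(\tilde m-m)\le\big(e_p(\tilde m,\tilde p)-e_p(m,p)\big)\cdot(\tilde p-p).$$
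As in [15] and [1, §3], two classical solutions of the equations in (2.8), possibly with different data, therefore satisfy
$$\frac d{dt}\int_{\mathbb T^d}(\tilde u-u)(\tilde m-m)\,dx\le-\int_{\mathbb T^d}\big(f(\tilde m)-f(m)\big)(\tilde m-m)\,dx .\tag{2.12}$$

**Proposition 4.** *Let $1<\beta<2$, $0\le\alpha\le1$ and $a,k>0$, with $k(d-\beta')<\beta'$. Let $(u,m)$ be a classical solution of (2.8) with $f(m)=a\min(m,n)^k$. Then $\|m\|_\infty\le C$, with $C$ independent of $n\ge1$.*

*Proof.* Adding a constant, we may assume that $u_T\ge0$. Then $u\ge0$ by the maximum principle. Steps 1 and 2 adapt known estimates, see [1, 12, 9].

**Step 1: an energy estimate.** We have
$$\frac d{dt}\int u\,(m-\bar m_0)\,dx=\int\Big[\big((m-\bar m_0)\psi'-\beta\psi\big)|\nabla u|^\beta-f(m)(m-\bar m_0)\Big]dx .$$
The coefficient of $|\nabla u|^\beta$ is nonpositive, and $u(0)(m_0-\bar m_0)\le0$. Hence $\int_Qf(m)(m-\bar m_0)\le\bar m_0\|u_T\|_\infty$. Since
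$$mf(m)\le2f(m)(m-\bar m_0)+2\bar m_0f(2\bar m_0),$$
both $mf(m)$ and $f(m)$ are bounded in $L^1(Q)$. Integrating the HJB equation then gives $\|u(0)\|_{L^1}\le C$.

**Step 2: a second order estimate.** Apply (2.12) to the translate $(\tilde u,\tilde m)=(u,m)(t,x+h)$. At $t=0$,
$$\int(\tilde u-u)(\tilde m-m)\,dx=\int u(0,x)\big(2m_0(x)-m_0(x+h)-m_0(x-h)\big)\,dx=O(|h|^2).$$
The same bound holds at $t=T$, by putting the second difference on $u_T$. With $\varphi=\min(m,n)^{(k+1)/2}$, we have
$$|\tilde\varphi-\varphi|^2\le C\big(f(\tilde m)-f(m)\big)(\tilde m-m),\qquad\varphi^2\le Cmf(m).$$
So $\varphi$ is bounded in $L^2(0,T;H^1)$.

By Sobolev's inequality, $f(m)$ is bounded in $L^{q_1}(0,T;L^{q_2})$, with $q_1=(k+1)/k$. Here $q_2=q_1d/(d-2)$ if $d\ge3$, and $q_2$ is any finite number if $d\le2$. For $d\ge3$, $2/q_1+d/q_2=dk/(k+1)<\beta'$. Since $\beta'>2$, in every dimension we can fix $q_2$ and $\omega$ such that
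$$\max\Big(2,\ \frac2{q_1}+\frac d{q_2}\Big)<\omega<\beta'.$$

**Step 3: bounds on $u$ and $\nabla u$.** Set
$$\Lambda=\max\big(1,\|\nabla u\|_\infty,\|f(m)\|_\infty^{1/\beta}\big),\qquad\varepsilon=\frac\beta\omega-\frac\beta{\beta'}\in\Big(0,1-\frac\beta2\Big).$$
For $t+\tau\le T$, Duhamel's formula reads
$$u(t)=P_{\nu\tau}u(t+\tau)+\int_0^\tau P_{\nu\sigma}\big(f(m)-\psi'(m)|\nabla u|^\beta\big)(t+\sigma)\,d\sigma .\tag{2.13}$$
Take $\tau=T-t$, drop the gradient term, and split the integral at $\sigma_1=\Lambda^{-2\beta/\omega}$. For $\sigma<\sigma_1$, use $f(m)\le\Lambda^\beta$. For $\sigma>\sigma_1$, use
$$\|P_{\nu\sigma}\phi\|_\infty\le C\sigma^{-d/(2q_2)}\|\phi\|_{L^{q_2}}\le C\sigma^{1/q_1-\omega/2}\|\phi\|_{L^{q_2}}$$
and Hölder's inequality in time. This gives
$$\|u\|_\infty\le C\big(1+\sigma_1\Lambda^\beta+\sigma_1^{1-\omega/2}\big)\le C\Lambda^{2-\beta-2\varepsilon}.\tag{2.14}$$
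Next differentiate (2.13) in $x$, stopping at time $T$ if $t+\tau>T$. With $\tau^{1/2}=\Lambda^{1-\beta-\varepsilon}$, we obtain
$$\|\nabla u\|_\infty\le C\big(1+\tau^{-1/2}\|u\|_\infty+\tau^{1/2}\Lambda^\beta\big)\le C\Lambda^{1-\varepsilon}.\tag{2.15}$$

**Step 4: a peak of $m$ forces $u$ to be large.** Let $m^*=\max_{\bar Q}m=m(t^*,x^*)$. The flux in the Fokker-Planck equation is bounded by $Cm^*\Lambda^{\beta-1}$. For $\sigma\le t^*$, Duhamel's formula gives
$$m^*\le\big(P_{\nu\sigma}m(t^*-\sigma)\big)(x^*)+C_1\sqrt\sigma\,\Lambda^{\beta-1}m^* .$$
Now let $\tau=(4C_1\Lambda^{\beta-1})^{-2}$. Then
$$\big(P_{\nu\sigma}m(t^*-\sigma)\big)(x^*)\ge\tfrac34m^*\qquad\text{for }\sigma\le\min(\tau,t^*).$$
If $t^*\le\tau$, this gives $m^*\le\frac43\bar m_0$, and we are done.

Otherwise, for each $\sigma\in(0,\tau]$, the set $\{m(t^*-\sigma)\ge m^*/2\}$ has mass at least $\frac12$ for the kernel of $P_{\nu\sigma}$ centered at $x^*$. On this set, $f(m)\ge2^{-k}f(m^*)$. If $\tau/3\le\sigma\le\tau/2$, then $\sigma\le\tau-\sigma\le2\sigma$, so $P_{\nu(\tau-\sigma)}\ge2^{-d/2}P_{\nu\sigma}$ on nonnegative functions. Formula (2.13) at $t=t^*-\tau$, together with $u\ge0$ and $f\ge0$, yields
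$$u(t^*-\tau,x^*)\ge\frac\tau6\,2^{-d/2-k-1}f(m^*)-C\tau\|\nabla u\|_\infty^\beta .$$
By (2.14) and (2.15),
$$\|f(m)\|_\infty=f(m^*)\le C\big(\Lambda^{\beta-2\varepsilon}+\Lambda^{\beta(1-\varepsilon)}\big)\le C\Lambda^{\beta(1-\varepsilon)}.$$
Combined with (2.15), this gives $\Lambda\le C\Lambda^{1-\varepsilon}$. So the drift is bounded independently of $n$, and (P2) bounds $m$. ∎

#### 2.3.3. The existence theorem

**Theorem 2.** *Let $c>0$, $d\ge1$ and $T,\nu>0$. The system (2.8) has a classical solution with $m>0$ on $\bar Q$ in each of the following cases.*

1. *$\beta=2$, $\alpha\ge0$, and $f$ is any smooth nondecreasing function on $(0,\infty)$. In this case $u,m\in C^\infty(\bar Q)$, and (2.9) holds.*
2. *$1<\beta<2$, $0\le\alpha\le1$ and $f(m)=am^k$, with $a,k>0$ and $k(d-\beta')<\beta'$.*

*Proof.* **Step A: bounded couplings.** This step is standard. Let $1<\beta\le2$, and let $f$ be bounded and Hölder continuous on $[0,\infty)$. Given a nonnegative $\mu\in X^{1/2}$, solve the HJB equation in (2.8) with $\mu$ in place of $m$. The maximum principle and (P4) bound $u$ and $\nabla u$ independently of $\mu$, so $u$ is global by (P3).

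Let $m$ be given by (P2) with $b=-\beta(c+\mu)^{-\alpha}|\nabla u|^{\beta-2}\nabla u$. It is positive, and bounded in $X^{3/4}$ independently of $\mu$. The map $\mu\mapsto m$ thus has relatively compact range in $X^{1/2}$. It is continuous, by compactness and uniqueness as before. Schauder's theorem gives a fixed point, which is a classical solution by (P1) and (P2).

**Step B: truncation.** In case 1, let $[m_-,m_+]\subset(0,\infty)$ be the interval defined by (2.9). It contains $[\underline m_0,\bar m_0]$. Replace $f(m)$ by $f(\min(\max(m,m_-),m_+))$. This function is bounded, Lipschitz and nondecreasing, and it has the same constant $\Omega$. By Proposition 3, the solution from Step A satisfies $m_-\le m\le m_+$. It therefore solves (2.8). Smoothness follows by iterating (P1).

In case 2, apply Step A to $a\min(m,n)^k$, with $n$ larger than the constant in Proposition 4. ∎

**Remark 1.** We have $(d-2)(d+2-\beta')=d(d-\beta')+2(\beta'-2)$. So for $\beta<2$, the range of $k$ in case 2 strictly contains (1.4).

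**Remark 2.** The assumption $c>0$ cannot be dropped. Take $c=0$, $\beta=2$, $0<\alpha\le1$, $f=0$, $m_0=1$ and $u_T=A\cos2\pi x_1$ with $A>0$. Suppose that there is a classical solution with $m>0$ on $\bar Q$. Then (2.10) holds with $S(m)=\nu m^\alpha/\alpha>0$. Since $\psi'\ge0$, we also have $u(0)\le P_{\nu T}u_T$. Hence
$$A<\max w(T)\le\max w(0)\le Ae^{-4\pi^2\nu T}+\nu/\alpha .$$
So no such solution exists when $A(1-e^{-4\pi^2\nu T})\ge\nu/\alpha$.

**Remark 3.** Theorem 2 does not cover $\beta>2$, nor $\beta<2$ with $k(d-\beta')\ge\beta'$. Already for $\alpha=0$, smoothness for all $\beta$ and $k$ is listed as an open problem in [10].

## 3. Uniqueness

If $\alpha\le1$ and $f$ is strictly increasing, the solution in Theorem 2 is the only classical solution with $m>0$. Indeed, (2.12) holds for every $\beta>1$. Integrating it in time for two solutions with the same data gives $m=\tilde m$, and the maximum principle then gives $u=\tilde u$. This is the argument of [1, §3].

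We do not claim uniqueness in Theorem 1. Sufficient conditions for it are given in [1, §3].
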